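\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Trapping of particles and finite manifolds in a long-range random
force field:\\ exact results in finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusion at temperature $T$ in a gaussian random force field
whose correlations decay as $r^{-a}$. The renormalization group, the
$d\to\infty$ solution and the Hartree approximation all give a diffusion
exponent $\nu>0$ that varies continuously with the ratio
$g_{\rm T}/g_{\rm L}$ of transverse to longitudinal disorder. We prove that
for $0<a<1$, in every finite dimension $d\ge2$, one has instead $\nu=0$ as
soon as $g_{\rm L}>0$, however large $g_{\rm T}$ is. Rare sinks limit the
displacement to $\exp[C(\ln t)^a]$. This remains true under any applied force
$f$, and at large $f$ the bound is sharp:
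$\ln r\asymp |f|^{2-a}(T\ln t)^a$. The exponent also vanishes for elastic
manifolds of finite size. For a particle at $a=1$ we obtain $\nu=O(T)$.
\end{abstract}

\maketitle

A Brownian particle in a static random force field is a basic model of
transport in disordered media \cite{BG}. If the force correlations decay as
$r^{-a}$ with $a<2$, one expects anomalous diffusion, $r\sim t^\nu$. The
outcome depends on the strengths $g_{\rm L}$ and $g_{\rm T}$ of the
longitudinal (potential) and transverse (divergence-free) parts of the force.
The renormalization group (RG) expansion in $2-a$ finds a line of fixed points
labelled by $g_{\rm T}/g_{\rm L}$ \cite{RG}. Le Doussal, Cugliandolo and Peliti
\cite{LCP} went beyond this expansion. For particles and for elastic manifolds
they computed $\nu$ at all values of $a$ and $g_{\rm T}/g_{\rm L}$, exactly
for $d\to\infty$ and in a Hartree approximation for finite $d$. Their exponent
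is positive whenever $g_{\rm T}>0$. A later RG study of manifolds supported
this picture \cite{WLD}. The rigorous results known to us in finite $d\ge2$
concern the two ends of the line. In a self-affine potential the motion is
logarithmic \cite{Durrett}. For $g_{\rm L}=0$ and small $2-a$, Armstrong,
Bou-Rabee and Kuusi recently proved the Flory value $\nu=2/(2+a)$ \cite{ABK}.
They have also treated the potential case at $a=2$ \cite{ABK2}.

A separate line of work shows that rare regions can defeat perturbation theory.
Bramson and Durrett obtained subdiffusion in all dimensions by planting traps
in specially constructed environments \cite{BD}. Balls of inward drift produce
the slowdown of ballistic walks \cite{Sznitman}. In $d=1$, where every force is
a gradient, gaussian disorder with $a<1$ gives zero velocity under any applied
force \cite{LDV}. In $d=2$, a zero-velocity phase has been observed numerically
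in a potential with $a=1$ \cite{MG}.

Here we show that rare regions control the mixed gaussian model itself in the
whole range $0<a<1$. We obtain the exact exponent, $\nu=0$, in every finite
dimension and for every finite $g_{\rm T}/g_{\rm L}$. It replaces the Hartree
value of Ref.~\cite{LCP}, and shows that the limit $d\to\infty$ is singular.
We also find the law that replaces $t^\nu$ under a strong drive, with matching
upper and lower bounds. The derivation is rigorous and assumes neither weak
disorder nor a stationary state.

The particle moves in dimension $d\ge2$ according to
\begin{equation}
\partial_t r=F(r)+f+\eta(t),\qquad r(0)=0,\qquad
\langle\eta_\alpha(t)\eta_\beta(t')\rangle
=2T\delta_{\alpha\beta}\delta(t-t'),
\label{model}
\end{equation}
where $T>0$ and $f$ is a constant force, possibly zero. The field $F$ is
gaussian, centered and stationary, with $C^1$ samples. Its correlator
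$\Delta_{\alpha\beta}(r)$ has Fourier transform
$S_{\rm L}(K)P^{\rm L}_{\alpha\beta}+S_{\rm T}(K)P^{\rm T}_{\alpha\beta}$,
where $P^{\rm L}$ and $P^{\rm T}$ project along and across $K$. We assume
that, for some $0<a\le1$ and $g,\xi>0$,
\begin{equation}
|\Delta_{\alpha\beta}(r)|\le C(1+|r|)^{-a},\qquad
S_{\rm L}(K)\ge g\,|K|^{a-d}e^{-\xi|K|}.
\label{hyp}
\end{equation}
This includes the model of Ref.~\cite{LCP} with the usual regularization
$\Delta_{\rm L,T}(r)\propto-g_{\rm L,T}(1+r^2)^{1-a/2}$. There
$S_{\rm L}\propto g_{\rm L}|K|^{a-d+\mu}{\rm K}_\mu(|K|)$, with ${\rm K}_\mu$
the modified Bessel function of order $\mu=1+(d-a)/2$, so that
$g\propto g_{\rm L}$.

Brackets $\langle\cdot\rangle_x$ denote thermal averages for a particle started
at $x$, and an overbar denotes the disorder average. The thermal probability in
a given field is $P_F$, the joint probability is $\mathbb P$, and $B(x,s)$ is
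the closed ball of radius $s$ around $x$. We study
\[
\rho(t)=\max_{t'\le t}|r(t')|,\qquad
\nu=\limsup_{t\to\infty}
\frac{\ln\overline{\langle\rho(t)^2\rangle}}{2\ln t}.
\]
The constants $C,c>0$ may depend on the law of $F$, but not on $T$, $f$ or the
length scales. The symbols $O$, $o$ and the word ``large'' refer to limits
taken with all parameters of the model fixed.

A simple estimate indicates what to expect. The force averaged over a region of
size $L$ has variance $\sim L^{-a}$. A sink of size $L$ with inward force $A$,
which only the longitudinal part can create, therefore has probability
$\sim\exp(-A^2L^a/g)$. It holds the particle for a time $t$ with
$\ln t\sim AL/T$. This suggests $\ln\rho\lesssim A^{2-a}(T\ln t)^a/g$, where
$A$ must exceed both $|f|$ and the typical random force. The estimate is not a
proof. The random force is unbounded, so a large sink is full of defects. The
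nonpotential flow might carry the particle around the sinks. Finally, the
medium ahead of the particle is correlated with its whole past.

Nevertheless the estimate holds. Our main result is the following. There is a
force scale $M$, fixed by the law of $F$, and for each $q\ge1$ a constant
$C_q$, depending only on $q,d,a,\xi$, such that for large $t$
\begin{equation}
\mathbb P[\rho(t)\ge R]\le R^{-q}
\qquad\text{whenever}\qquad
\ln R\ge\frac{C_q}{g}\,(M+|f|+T)^{2-a}\,(T\ln t)^a .
\label{main}
\end{equation}
Moreover, if $a<1$ and $|f|\ge C(M+T)$, then almost surely, for all large $t$,
\begin{equation}
c\,|f|^{2-a}(T\ln t)^a\le\ln\rho(t)\le C\,|f|^{2-a}(T\ln t)^a .
\label{sharp}
\end{equation}
The extension to manifolds is Eq.~(\ref{mani}) below.

We use two standard facts about gaussian fields \cite{Gauss}. Call $Y$ a
\emph{supremum of width} $\sigma$ if it is the supremum of a family of linear
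forms in $F$, each of variance at most $\sigma^2$. The Borell--TIS inequality
states that
\begin{equation}
\mathbb P[Y>\overline Y+u]\le e^{-u^2/2\sigma^2}.
\label{borell}
\end{equation}
Consequently, the mean of the maximum of $n$ such variables exceeds the largest
of their means by at most $C\sigma\sqrt{\ln n}$. Next, let $h$ be a gradient
field with $\|h\|^2=\int|\hat h(K)|^2S_{\rm L}(K)^{-1}d^dK/(2\pi)^d<\infty$.
The Cameron--Martin formula states that, for any functional $\Psi\ge0$,
\begin{equation}
\overline{\Psi(F)}=\overline{\Psi(F+h)\,e^{-I_h-\|h\|^2/2}},
\label{CM}
\end{equation}
where $I_h$ is a linear form in $F$ of variance $\|h\|^2$.

We begin with three estimates which show that defects cannot overcome a strong
drift. The induction that tolerates one bad region per scale is borrowed from
the theory of random walks in random environments \cite{BK}. The use of binary
trees for correlated gaussian fields is borrowed from percolation \cite{RS}.

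(i) We first need a measure of the size of $F$ that, unlike its maximum, stays
bounded at large scales. Let $\ell_k=J^{k^2}$, where the integer $J\ge100$ is
fixed in (iii). For a vector field $G$, set
$\Gamma_0(G;x)=\sup_{B(x,3)}|G|$ and
\begin{equation}
\Gamma_{k+1}(G;x)=\max\Big\{2^{-k-1}\sup_{B(x,3\ell_{k+1})}|G|,\ \
\sup_{y,y'}\tfrac12\big[\Gamma_k(G;y)+\Gamma_k(G;y')\big]\Big\},
\label{Gamma}
\end{equation}
where $y,y'\in B(x,\ell_{k+1})$ and $|y-y'|\ge10\ell_k$. Each $\Gamma_k$ is a
seminorm, and
\begin{equation}
\Gamma_k(G;x)\le\sup_{B(x,3\ell_k)}|G|\le2^k\,\Gamma_k(G;x).
\label{sup}
\end{equation}
By induction, $\Gamma_k(G;x)$ is a supremum of forms $\int G\cdot d\mu$, with
vector measures $\mu$ of total variation at most one carried by
$B(x,3\ell_k)$. For $G=F$, two such forms whose supports are a distance $s$
apart have covariance at most $Cs^{-a}$. The width of $\Gamma_k(F;x)$ therefore
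obeys $\sigma_{k+1}^2\le\max(C4^{-k},\sigma_k^2/2+C\ell_k^{-a})$. Since
$\sum_k2^k\ell_k^{-a}<\infty$, the sequence $2^k\sigma_k^2$ is bounded.

Let $M_k$ be the mean of the supremum of $\Gamma_k(F;x)$ over a unit cell.
Bound the half-sum in (\ref{Gamma}) by its larger term, and cover the ball by
$C\ell_{k+1}^d$ cells. This gives
$M_{k+1}\le\max(M_k,M_0)+C2^{-k/2}\sqrt{\ln\ell_{k+1}}$, and the last term is
summable. Thus
\begin{equation}
\sigma_k^2\le C\,2^{-k},\qquad M\equiv\sup_kM_k<\infty .
\label{width}
\end{equation}
This defines the scale $M$ in (\ref{main}).

(ii) Thermal noise can push the particle along any prescribed route. Let the
total force be $b$, so that the generator is
$\mathcal L=T\nabla^2+b\cdot\nabla$. Take points $y_0,\dots,y_n$ with
$|y_j-y_{j-1}|\le1$, and suppose $|b|\le b_j$ on $B(y_j,3)$. Let $E$ be the
event that, for $j=1,\dots,n$ in turn, the particle reaches $B(y_j,1)$ before
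leaving $B(y_j,3)$, and let $\tau$ be the total time taken. Then
\begin{equation}
\langle e^{-T\tau}1_E\rangle_{y_0}\ge
\exp\Big[-\sum_{j=1}^n\big(b_j/T+d+1\big)\Big].
\label{force}
\end{equation}
Indeed, with $\beta=b_j/T+d$, the function $u=e^{-\beta|x-y_j|}$ satisfies
$\mathcal Lu\ge Tu$ for $1\le|x-y_j|\le3$. Stage $j$ starts within distance $2$
of $y_j$. Stopping the submartingale $e^{-Tt}u(r(t))$ shows that this stage
contributes a factor at least $e^{-\beta}-e^{-2\beta}\ge e^{-\beta-1}$.

(iii) Let $b=ve+G$, with $|e|=1$ and $v\ge18dT$, and set $p=v/(18T)$. Let
$\tau$ be the exit time from $B(x,\ell_k)$. We claim that
\begin{equation}
\Gamma_k(G;x)\le v/9\quad\Longrightarrow\quad
\big\langle e^{-p\,e\cdot(r(\tau)-x)}\big\rangle_x\le e^{-p\ell_k/8}.
\label{drift}
\end{equation}
We take $x=0$ and prove this by induction, with $1/8$ replaced by a number
$\kappa_k\in[1/8,1/4]$. For $k=0$, the function
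$V(y)=\exp[p(-e\cdot y+y^2/4)]$ satisfies
$\mathcal LV\le pvV(\frac18+\frac1{36}-\frac12+\frac16)<0$ in the unit ball.
This gives $\kappa_0=1/4$.

Now assume $\Gamma_{k+1}(G;0)\le v/9$, write $\ell=\ell_k$, and let $\tau$ be
the exit time from $B(0,\ell_{k+1})$. By (\ref{Gamma}), the points of this ball
where $\Gamma_k>v/9$ all lie in a single ball $\mathcal B=B(z,10\ell)$, with
$|z|\le\ell_{k+1}$. By (\ref{sup}), $|b|\le2^{k+1}v$ on $B(0,3\ell_{k+1})$.
Cut the trajectory into steps. A \emph{short} step starts at a point
$y\notin\mathcal B$ and ends on leaving $B(y,\ell)$. A \emph{long} step starts
in $\mathcal B$ and ends on leaving $B(z,30\ell)$. We stop at the end point
$y_*$ of the step during which $\tau$ occurs, so that
$|y_*-r(\tau)|\le60\ell$. Define
\[
\Phi(y,y')=\exp\big[p\kappa_k|y'-y|-p\,e\cdot(y'-y)\big],
\]
which satisfies $\Phi(y,y'')\le\Phi(y,y')\Phi(y',y'')$. By the induction
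hypothesis, $\Phi$ has mean at most one over a short step. By optional
stopping, the same holds over a \emph{run}, meaning a sequence of short steps
continued until one of them ends in $\mathcal B$ or at $y_*$.

Apply (\ref{force}) along a straight line parallel to $e$. With probability at
least $\exp(-C2^kp\ell)$, a long step ends within distance $13\ell$ of the axis
through $z$, on the downstream side. Its end point $y'$ then has
$e\cdot(y'-z)\ge27\ell$. A run from $y'$ back to $\mathcal B$ has
$\Phi\ge e^{17p\ell}$, hence probability at most $1/2$. The mean number of long
steps, from any starting point, is therefore at most
$\mathcal N=2\exp(C2^kp\ell)$.

Split the trajectory into its first run, its last run, and the part in between.
The middle part, if present, has displacement at most $40\ell$. Summing over
which long step is the last one gives
$\langle\Phi(0,y_*)\rangle_0\le e^{50p\ell}\mathcal N$. Since
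$|r(\tau)|=\ell_{k+1}$, we obtain
\[
\big\langle e^{-p\,e\cdot r(\tau)}\big\rangle_0\le
\exp\big[-p\kappa_k\ell_{k+1}+C2^kp\ell_k\big],
\]
with a numerical constant $C$. We may thus take
$\kappa_{k+1}=\kappa_k-C2^kJ^{-2k-1}$. Choosing $J$ so that these losses sum to
less than $1/8$ proves (\ref{drift}).

We now construct the sink. It must be added in a ball that the particle has not
yet visited, and it must act at the point where the particle enters that ball.
A force switched on along the whole boundary would cost $L^{d-1}$ rather than
$L^a$, so we give the sink the shape of a drop, with its tip near the entry
point.

For large $L$, let $\ell=\ell_k$ be the largest scale not exceeding $L^{a/3}$.
Then $\ell=L^{a/3-o(1)}$ and $\ln L\ll2^k=L^{o(1)}$. For a center $z$ and a
unit vector $\hat n$, the tip is $x_0=z-L\hat n$. Fix a smooth function $\psi$
equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1/2]$. With $y=x-x_0$,
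set
\begin{equation}
W(x)=2\hat n\cdot y-|y|-y^2/L,\qquad
U(x)=W(x)\,\psi\big(W(x)/|y|\big),\qquad
h=A\,\varphi*\nabla U .
\label{sink}
\end{equation}
Here $\varphi(x)\propto\prod_\alpha\exp[-\cosh(x_\alpha/\xi)]$ has unit
integral, and $A=400d\,(M+|f|+T)$.

The function $U$ vanishes outside $B(z,L)$ and equals $W$ on the drop
$\{W>0\}$. On the drop $W\le|y|\le L$, $|\nabla W|\le5$, and the second
derivatives of $W$ are bounded by $C/|y|$. Since $W$ is concave, with maximum
$L/4$ at $y=L\hat n/2$, we also have $|\nabla W|\ge1/12$ wherever
$0<W\le L/8$.

The derivatives of $U$ of order $j$ are bounded by $C_j|y|^{1-j}$. Split $U$
smoothly into dyadic shells $|y|\approx s\lesssim L$. The gradient of each
piece has a Fourier transform bounded by $Cs^d(1+s|K|)^{-d-1}$. Summing over
$s$ gives $|\widehat{\nabla U}(K)|\le CL^d(1+L|K|)^{-d}$. Shifting the
integration contours by $\pm i\xi$ gives $|\hat\varphi(K)|\le Ce^{-\xi|K|}$.
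Using (\ref{hyp}) and the doubly exponential decay of $\varphi$, we find for
large $L$
\begin{equation}
\|h\|^2\le C_0A^2L^a/g,\qquad\qquad
|h|\le e^{-L^2}\ \text{ outside }B(z,L+\ell),
\label{cost}
\end{equation}
where $C_0$ depends only on $d,a,\xi$.

Call $z$ \emph{regular} if
$\Theta(z)\equiv\sup_{x\in B(z,2L)}\Gamma_k(F;x)\le3M$. We claim that, if $z$
is regular and the particle starts within distance $2\ell$ of the tip, then
\begin{equation}
P_{F+h}\big[\text{it stays in $B(z,2L)$ up to time $t_L$}\big]
\ge e^{-o(L^a)},\qquad t_L=e^{AL/(200T)},
\label{capture}
\end{equation}
uniformly in such fields and starting points.

By (\ref{sup}), the total force is $O(2^k)$ on $B(z,2L)$. By (\ref{force}), the
particle is first brought within unit distance of $x_0+3\ell^2\hat n$, where
$W\ge2\ell^2$, with probability at least
$\exp[-O(2^k\ell^2)]=e^{-o(L^a)}$. From there, cut the trajectory into
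successive exits from balls of radius $\ell$, at points $Y_0,Y_1,\dots$, and
stop when $W(Y_n)<\ell^2$.

If $\ell^2\le W(x)\le L/8$, then $|h-A\nabla W(x)|\le CA/\ell$ on
$B(x,3\ell)$. Take $ve=A\nabla W(x)$, so that $v\ge A/12$. The remainder
$G=F+f+h-ve$ satisfies $\Gamma_k(G;x)\le3M+|f|+CA/\ell\le v/9$, and
(\ref{drift}) applies. Over one step $W$ differs from its linearization by at
most $C$. With $\lambda=A/(18T)$, a step from $x$ to $Y$ therefore obeys
\[
\big\langle e^{-\lambda[W(Y)-W(x)]}\big\rangle_x
\le e^{C\lambda-\lambda\ell/96}\le1 .
\]
If instead $W(x)>L/8$, then $W(Y)>L/9$. Each step thus increases the mean of
$e^{-\lambda W}$ by at most $e^{-\lambda L/9}$. The probability of stopping
within $n$ steps is at most
$e^{-\lambda\ell^2}+ne^{-\lambda(L/9-\ell^2)}$, which tends to zero for
$n=\lfloor e^{\lambda L/10}\rfloor$. Since the force is $o(\ell)$, each step
lasts more than a unit of time with conditional probability at least $1/2$.
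As $n\gg t_L$, this proves (\ref{capture}).

Next we show that no path can avoid the regular points. Suppose $\ln R=O(L)$,
and let $\Lambda=L^{1+2/a}$. Consider the event $\mathcal R$ that every
continuous path in $B(0,R)$ whose ends are at least $\Lambda$ apart meets the
unit cell of a regular point of $\mathbb Z^d$. Then
\begin{equation}
\mathbb P[\mathcal R]\ge1-\exp(-c\,2^kL).
\label{regular}
\end{equation}
Indeed, a path violating $\mathcal R$ provides $n=\lceil L\rceil$ irregular
lattice points $z_i$, with mutual distances between $\Lambda/(2n)$ and
$2\Lambda$. There are $\exp[O(L\ln L)]$ such families. For a given family,
(\ref{width}) gives $\overline{\Theta(z_i)}\le M+C2^{-k/2}\sqrt{\ln L}\le2M$.
The average $n^{-1}\sum_i\Theta(z_i)$ is a supremum of squared width at most
$C2^{-k}/n+C(\Lambda/n)^{-a}\le C2^{-k}/L$. By (\ref{borell}), it exceeds $3M$
with probability at most $\exp(-c2^kL)$. Since $2^k\gg\ln L$, summing over the
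families gives (\ref{regular}).

We can now prove (\ref{main}). The idea is to convert trajectories that cross a
spherical shell into trajectories trapped inside it. For large $R$, choose
\[
L^a=\epsilon g\ln R/A^2,\qquad t=t_L,
\]
with $\epsilon$ small. For $0\le j\le\sqrt R$, let $R_j=j\sqrt R$ and
$Q_j=\mathbb P[\rho(t)\ge R_j]$. To the shell between $R_j$ and $R_{j+1}$ we
attach all pairs $(z,y)$ of lattice points such that
$R_j+3L\le|z|\le R_{j+1}-3L$ and the cell of $y$ meets the boundary of
$B(z,L+\ell)$. Each pair defines a sink $h$ with $\hat n=(z-y)/|z-y|$. The cell
of $y$ lies within distance $2\ell$ of its tip.

By (\ref{cost}), $\|h\|^2\le C_0\epsilon\ln R$. There are fewer than $R^{d+1}$
pairs in all. Let $\mathcal G$ be the event that $\mathcal R$ holds and that
$I_h\le\frac18\ln R$ for every pair. For $\epsilon$ small enough, depending
only on $q,d,a,\xi$, the gaussian tail of $I_h$ gives
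$\mathbb P[\mathcal G]\ge1-R^{-q-2}$. On $\mathcal G$ the weight in (\ref{CM})
is then at least $R^{-1/4}$.

Let $H_{zy}$ be the event that the particle first hits $B(z,L+\ell)$ in the
cell of $y$, before time $t$ and before reaching radius $R_{j+1}$. Let
$H'_{zy}$ be the event that, in addition, it then stays in $B(z,2L)$ up to time
$t$. Before the hit the sink is negligible. Girsanov's formula, Pinsker's
inequality and (\ref{cost}) give
\[
|P_{F+h}(H_{zy})-P_F(H_{zy})|\le\sqrt{t/T}\,e^{-L^2}\le e^{-L^2/2},
\]
which is smaller than any power of $1/R$. After the hit, (\ref{capture})
applies by the strong Markov property. Take $\Psi(F)=P_F(H'_{zy})$ in
(\ref{CM}), and keep on the right-hand side only the fields $F\in\mathcal G$
for which $z$ is regular. This yields
\begin{equation}
\mathbb P[H'_{zy}]\ge R^{-1/4-o(1)}
\Big(\mathbb P[H_{zy},\ z\text{ regular},\ \mathcal G]-e^{-L^2/2}\Big).
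\label{convert}
\end{equation}

Sum (\ref{convert}) over the pairs of one shell. Each event $H'_{zy}$ implies
$R_j\le\rho(t)<R_{j+1}$ and $|r(t)-z|\le2L$. At most $CL^d$ of them can occur
together, so the left-hand sides add up to at most $CL^d(Q_j-Q_{j+1})$.
Conversely, on $\mathcal G$, a trajectory with $\rho(t)\ge R_{j+1}$ realizes at
least one $H_{zy}$ with $z$ regular, because $\sqrt R\gg\Lambda$. Since
$L=R^{o(1)}$,
\begin{equation}
Q_j-Q_{j+1}\ge R^{-1/3}\big(Q_{j+1}-R^{-q-1}\big).
\label{recursion}
\end{equation}
Iterating over the $\lfloor\sqrt R\rfloor$ shells gives
$\mathbb P[\rho(t_L)\ge R]\le R^{-q-1}+\exp(-R^{1/6}/2)\le R^{-q}$. The same
bound holds at every time $t\le t_L$. This condition reads
$\ln R\ge A^{2-a}(200T\ln t)^a/(\epsilon g)$, and (\ref{main}) is proved.

Let us set this result against the earlier predictions. Integrating
(\ref{main}) with $q=3$ gives, for large $t$,
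\begin{equation}
\overline{\langle\rho(t)^2\rangle}\le
2\exp\Big[\frac{2C_3}{g}(M+|f|+T)^{2-a}(T\ln t)^a\Big].
\label{msd}
\end{equation}
The Borel--Cantelli lemma along $t=e^n$ gives a corresponding almost sure
bound, and in particular the upper bound in (\ref{sharp}). We conclude that
\begin{equation}
\nu=0\quad(0<a<1),\qquad\qquad
\nu\le\frac{C_3}{g}\,T\,(M+|f|+T)\quad(a=1).
\label{nu}
\end{equation}

For $a<1$, the exponent of Ref.~\cite{LCP} tends to $2/(2+a)$ as
$g_{\rm L}\to0$, whereas (\ref{nu}) gives zero for every $g_{\rm L}>0$. This
does not contradict the solution at $d=\infty$. It shows that the large-$d$ and
long-time limits cannot be exchanged. The two-time function
$\overline{\langle(r(t)-r(t'))^2\rangle}$ studied there is at most
$4\overline{\langle\rho(t)^2\rangle}$. Its growth as a power of $t-t'$ is
therefore excluded for waiting times $t'$ up to any power of $t-t'$. We do not
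address the limit in which $t'\to\infty$ first. The velocity vanishes at every
$f$, which extends the one-dimensional result of Ref.~\cite{LDV} to all
dimensions and to nonpotential forces.

For $a=1$, Eq.~(\ref{nu}) shows that $\nu$ cannot be a positive function of
$g_{\rm T}/g_{\rm L}$ alone. At low temperature it also establishes, in every
$d\ge2$, a zero-velocity phase of the kind observed in Ref.~\cite{MG}. This
phase extends at least up to $|f|=g/(C_3T)-M-T$.

We turn to the lower bound in (\ref{sharp}), which shows that under a strong
drive no other mechanism is much more effective than these sinks. Let $a<1$ and
$f=ve$, with $v\ge18dT$ and $v\ge4\cdot10^5M$. For large $L$, let now
$\ell=\ell_k$ be the largest scale not exceeding $L^{1-a}$, and round $L$ up so
that $m=L/(4\ell)$ is an integer. For a starting point $x$, define
\[
Z(y)=e\cdot(y-x)-\tfrac18|(y-x)_\perp|,\qquad
\mathcal C_x=\{y:\ Z(y)>-L,\ e\cdot(y-x)<L\},
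\]
where $\perp$ denotes the component orthogonal to $e$. The cone $\mathcal C_x$
lies in $B(x,17L)$. Leaving it through its flat base advances $e\cdot r$ by
$L$. Leaving it through its side, $Z=-L$, sets $e\cdot r$ back by at most $L$.

Divide the cone into layers $4i\ell\le Z<4(i+1)\ell$, with $-m\le i<m$. Let
$\Theta_i$ be the supremum of
\[
\max\Big\{\Gamma_k(F;y),\ \ \frac1{5\ell}\sum_{j=1}^{5\ell}
\Gamma_0(F;y+je)\Big\}
\]
over all $y$ within distance $2$ of layer $i$, and over $x$ in a given unit
cell. The second entry has squared width at most $C\ell^{-a}\le C2^{-k}$, and
its supremum over a cell has mean at most $M$. As before,
$\overline{\Theta_i}\le2M$. For $|i-i'|\ge10$, the forms entering $\Theta_i$
and $\Theta_{i'}$ have covariance at most $C(\ell|i-i'|)^{-a}$. The average
$\Theta_*=(2m)^{-1}\sum_i\Theta_i$ therefore has squared width at most
$C/m+C(m\ell)^{-a}\le CL^{-a}$. By (\ref{borell}),
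\begin{equation}
\mathbb P[\Theta_*>10^{-5}v]\le\exp(-c\,v^2L^a).
\label{layers}
\end{equation}

Suppose $\Theta_*\le10^{-5}v$. Start the particle anywhere on the surface
$Z=4i\ell$ inside the cone, with $|i|<m$. Let $\pi_i$ be the probability that
it reaches the previous surface before it reaches either the next one or the
base. If $\Theta_{i-1}+\Theta_i\le v/9$, then (\ref{drift}) makes $e^{-pZ}$ a
supermartingale along steps of length $\ell$ begun in these two layers. Since
$Z$ varies by at most $9\ell/4$ within a step, $\pi_i\le e^{-p\ell}$.
Otherwise, (\ref{force}) along a segment of length $5\ell$ parallel to $e$
gives $1-\pi_i\ge\exp[-100\ell(\Theta_{i-1}+\Theta_i)/T]$. In both cases
\[
\frac{\pi_i}{1-\pi_i}\le\omega_i\equiv
\exp\Big\{\frac{\ell}{T}\Big[-\frac{v}{36}
+101(\Theta_{i-1}+\Theta_i)\Big]\Big\}.
\]
Give surface $i$ the value $\sum_{j=i}^{m-1}\prod_{n=-m+1}^{j}\omega_n$, and
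give the base the value zero. As in the gambler's ruin problem, these values
form a supermartingale along the successive surfaces visited. The side has
value at least one. The probability that the particle started at $x$ leaves
through the side is thus at most
$m\exp[m\ell(-v/36+404\,\Theta_*)/T]$, which is below $1/4$ for large $L$.

It remains to bound the exit time $\tau$ from the cone. From any point $y$ of
the cone, apply (\ref{force}) along $e$, in pieces of length $5\ell$, until the
base is crossed. Each piece is controlled by one $\Theta_i$, and each layer is
used at most twice. Hence $\langle e^{-T\tau}\rangle_y\ge e^{-CvL/T}$. This is
a lower bound on the chance of exiting before the next ring of an independent
Poisson clock of rate $T$, so $\langle\tau\rangle_y\le e^{CvL/T}/T$.

Choose $L^a\simeq C'\ln R/v^2$, with $C'$ large. By (\ref{layers}), with
probability at least $1-1/R$ these estimates hold for all $x\in B(0,R)$. Let
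the particle cross $n=\lfloor R/(17L)\rfloor$ successive cones, each attached
to the exit point of the previous one. By Azuma's inequality it advances by at
least $nL/4\ge R/70$, except with probability $e^{-cn}$. By Markov's
inequality, and since $L\gg\ln R$, this takes less than $t=e^{2CvL/T}$, except
with probability $1/R$. Thus $\mathbb P[\rho(t)<R/70]\le3/R$, with
$\ln R\simeq c\,v^{2-a}(T\ln t)^a$. The Borel--Cantelli lemma along $R=e^j$
completes the proof of (\ref{sharp}).

The trapping argument also applies to a directed elastic manifold of finite
size. Take $N$ monomers on a connected graph, for instance a box of any
internal dimension $D$, with
\[
\partial_tr_i=\sum_{j\sim i}(r_j-r_i)+F_i(r_i)+f+\eta_i(t),\qquad r_i(0)=0 .
\]
The $F_i$ are independent copies of $F$, the noises are independent, and
$\rho(t)$ is now the largest displacement of any monomer. For $a<1$, any
$\theta$ with $\max(a,1/2)<\theta<1$, any $q\ge1$ and large $t$, we show that
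\begin{equation}
\mathbb P[\rho(t)\ge R]\le R^{-q}\qquad\text{whenever}\qquad
\ln R\ge(10\ln t)^\theta .
\label{mani}
\end{equation}
In particular $\nu=0$, and the velocity vanishes for every $N$ and $f$.

Choose $L=(\ln R)^{1/\theta}$, $t=e^{L/10}$, and $s=L^{\theta'}$ with
$1/2<\theta'<\theta$. Let $\ell=\ell_k$ again be the largest scale not
exceeding $L^{a/3}$. Add the same sink (\ref{sink}) to every $F_i$, now with
$A=4^k$. The total cost is $N\|h\|^2=L^{a+o(1)}=o(\ln R)$. Call $z$ regular if
it is regular for all the $F_i$. The proof of (\ref{regular}) is unchanged,
with $\Theta(z)$ maximized over $i$.

The manifold stays small compared with $L$. The coordinates relative to the
center of mass obey a linear equation with a spectral gap. They are bounded by
$O(\sup|F_i|)$ plus an Ornstein--Uhlenbeck process. We have $|F_i|\le\sqrt L$
on $B(0,R)$ except with probability $O(R^de^{-cL})$. The Ornstein--Uhlenbeck
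process has gaussian tails and $s^2\gg L$, so it stays below $s/4$ up to time
$t$ except with probability at most $e^{-L}$. Outside an event of probability
$o(R^{-q-2})$, the diameter is therefore at most $s$ until time $t$ or the exit
from $B(0,R)$. We let $H_{zy}$ refer to the first hit by any monomer, and we
include in it the condition that the diameter is then at most $s$. In $H'_{zy}$
all monomers must stay in $B(z,2L)$. Only (\ref{capture}) needs a new proof.

At the hit, all monomers are within distance $2s$ of the tip. For a time $s$,
and as long as they stay in $B(z,2L)$, compare the dynamics with one in which
each $F_i+f+h$ is replaced by a common constant force. Choose this force, of
size at most $3$, so that it carries the mean center of mass to $x_0+s\hat n$.
In the modified dynamics the internal modes relax and the fluctuations are
$O(\sqrt s)$. With probability at least $1/2$, all monomers then end in
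$\{W\ge s/2\}$ without having left $B(z,2L)$. By Girsanov's formula, the
relative entropy of the modified law with respect to the true one is
$\mathcal S=O(sA^2)=o(\ln R)$. By the entropy inequality, the same event has
true probability at least $\exp[-2(\mathcal S+\ln2)]=R^{-o(1)}$.

Inside the drop, elasticity can only help. Since $\phi=e^{-W}$ is convex, the
elastic forces contribute
\[
-\sum_{i\sim j}\big[\nabla\phi(r_i)-\nabla\phi(r_j)\big]\cdot(r_i-r_j)\le0
\]
to the drift of $\sum_i\phi(r_i)$, each bond being counted once. The remaining
contribution of monomer $i$ is
$\phi\,[T|\nabla W|^2-T\nabla^2W-(F_i+f+h)\cdot\nabla W]$. On $\{W\ge s/4\}$
we have $F_i+f+h=A\nabla W+o(A)$. This contribution is therefore negative
where $W\le L/8$, and is $O(Ae^{-L/8})$ elsewhere. The probability that some
monomer reaches $W=s/4$ within time $t$ is at most
$Ne^{s/4}[e^{-s/2}+O(At\,e^{-L/8})]$, which tends to zero. The capture
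probability is thus $R^{-o(1)}$. Equations (\ref{convert}) and
(\ref{recursion}) follow as before, and give (\ref{mani}).

To summarize, when the force correlations decay more slowly than $1/r$, any
amount of potential disorder makes the motion slower than every power of time,
in every finite dimension. In this range a continuously varying exponent can
describe at most an intermediate regime. Several questions remain open. At
$f=0$ we have only an upper bound on $\rho(t)$, which suffices to fix $\nu$ but
need not give the true law. For $1<a<2$ the sinks are too rare for our argument
to constrain $\nu$, so our results do not conflict with the expansion near
$a=2$. Finally, the bound (\ref{mani}) is not uniform in $N$, and it says
nothing about the exponents $\nu$ and $\zeta$ of an infinite manifold.

\end{document}
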